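\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,framed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{THEOREM}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\subjclass[2020]{Primary 35J25; Secondary 35P20, 34C10}
\keywords{non-concentration, layered media, eigenfunctions, bounded variation,
minimal amplitude, concavity}

\begin{document}
\title[NON-CONCENTRATION IN LAYERED MEDIA]{\textbf{AN ELEMENTARY PROOF OF THE
NON-CONCENTRATION OF EIGENFUNCTIONS IN LAYERED MEDIA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet operator $A=-c(y)\Delta$ in a cylinder
$\Omega'\times(0,H)$. Benabdallah, Ben-Artzi and Dermenjian proved that its
non-guided eigenfunctions keep a fixed share of their mass in every layer,
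uniformly over coefficients with common upper, lower and total variation bounds.
We prove this theorem, together with their minimal amplitude estimate, in one page
of calculus. One integration compares the heights of neighboring arches of an
eigenfunction, and the concavity of the arches bounds the measure of the set where
it is small. The coefficient is neither differentiated nor approximated, and all
frequencies are treated at once. The constants are explicit, and the interval
defining the layer may be replaced by any measurable set of positive measure.
\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}\label{secintro}

Let $\Omega=\Omega'\times(0,H)$ be a cylinder over a bounded smooth domain
$\Omega'\subseteq\mathbb{R}^d$, $d\geq1$, with points $x=(x',y)$. A \textit{layered
medium} in $\Omega$ is described by a \textit{diffusion coefficient} $c(y)$, lying
between two positive constants and possibly discontinuous, and by the self-adjoint
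operator
\begin{equation}\label{eqoperator}
A=-c(y)\Delta\quad\mbox{in }L^2(\Omega;c(y)^{-1}dx),\qquad
D(A)=H^2(\Omega)\cap H^1_0(\Omega).
\end{equation}
Some eigenfunctions of $A$, the \textit{guided} waves, are trapped in the layers
where $c$ is small. Our subject is the \textit{non-guided} waves, which oscillate
across the whole medium. Benabdallah, Ben-Artzi and Dermenjian \cite{BBD} showed
that if $c$ has bounded variation, then the share of their mass in a given layer
stays away from zero. This property is called \textbf{non-concentration}.

We know of two approaches to estimates of this kind.
\begin{itemize}
\item The proof in \cite{BBD} starts from piecewise constant coefficients and their
transmission relations. It reaches a general coefficient by approximation, which
calls for a convergence theorem for eigenvalues and eigenfunctions. Sturm's
comparison theorem then yields the mass estimate for large eigenvalues, and a
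compactness argument takes care of the others. The sequel \cite{BD} follows a
similar plan for operators in divergence form.
\item A shorter route is the energy method for $u''+qu=0$. One differentiates a
quantity such as $u'^2+qu^2$ and applies Gronwall's lemma, either in the sense of
measures or after smoothing $q$. This idea underlies the observability of strings
with density of bounded variation, see \cite{FZ} and references therein. It remains
to pass from the energy to the mass of $u$ alone, and here high and low frequencies
are usually separated. For $q=\lambda V(y)$, Henninger, Ohrem and Reichel
\cite[Proposition B.1]{HOR} obtain a uniform comparison of $L^\infty$ and local
$L^2$ norms in this spirit. They reduce to large $\lambda$ and use a Liouville-type
substitution and Lebesgue--Stieltjes measures.
\end{itemize}

The proof given here needs none of these tools. Call an \textit{arch} of $u$ the
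part of its graph between two consecutive zeros. Everything follows from two facts.
\begin{framed}
\noindent\textbf{The squared heights of two neighboring arches are in the ratio of
two local averages of $q$.}

\smallskip
\noindent\textbf{A concave arch is below a fraction $t$ of its height on at most a
fraction $t$ of its base.}
\end{framed}

The ingredients have a history. For monotone $q$, the comparison of successive
maxima is the classical Sonin--P\'olya theorem, see \cite[Section 7.31]{Sz} and
\cite[Chapter XIV]{Ha}. The identity that we integrate is equally classical, and it
appears in the treatment of monotone coefficients in \cite{BBD}. The resulting
amplitude bound also follows from the energy method, so we do not claim it as new.
Concavity is used in \cite[Subsection 4.2]{BBD} to bound the mass of a
\textit{complete} arch by that of an inscribed triangle. Lower bounds on measurable
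sets were obtained by Liard, Lissy and Privat \cite{LLP} for $-d^2/dy^2$ plus a
bounded potential, and as far as we recall they too compare with triangles.

The simplification lies in how these ingredients are used. We partition $(0,H)$
according to the solution rather than the coefficient, so that a general function of
bounded variation is no harder than a step function. We then estimate sublevel sets
rather than masses of complete arches, so that a layer need not contain a complete
arch. This removes the distinction between large and small eigenvalues.

The plan of the paper is the following. Section \ref{secsetup} fixes the notation
and states the one-dimensional result, Theorem \ref{thmreduced}. Section \ref{secng}
contains its proof and that of the main theorem of \cite{BBD}, which we obtain in
the following explicit form.

\begin{thma}
Given $0<c_m<c_M$, $\eps>0$ and $V>0$, put
\begin{equation}\label{eqKV}
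\mathscr{K}_V=\set{c:(0,H)\to[c_m,c_M],\ \ TV(c)\leq V},\qquad
K=V\Big(\frac1{c_m}+\frac1\eps\Big).
\end{equation}
Let $\omega=\omega'\times(a,b)$, where $0\leq a<b\leq H$ and
$\omega'\subseteq\Omega'$ is open and nonempty. In case $\omega'\neq\Omega'$,
suppose that the normalized Dirichlet eigenfunctions $\phi_k$ of $\Omega'$ do not
concentrate in $\Omega'\setminus\omega'$ (Definition \ref{defnonconc}). Then
\[
\mathfrak{f}_\omega:=e^{-K/2}\Big(\frac{b-a}{2H}\Big)^{3/2}
\inf_{k\geq1}\|\phi_k\|_{L^2(\omega')}
\]
is positive, and for every $c\in\mathscr{K}_V$ and every
$(\mu_k,\lambda)\in\mathscr{A}^c_\eps$ (Definition \ref{defAc}) the associated
eigenfunction $v_\lambda$ satisfies
\begin{equation}\label{eqmain}
\mathfrak{f}_\omega\leq
\frac{\|v_\lambda\|_{L^2(\omega)}}{\|v_\lambda\|_{L^2(\Omega)}}\leq1.
\end{equation}
\end{thma}

The rest of the paper is not needed for this theorem. Section \ref{secpc} shows that
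the form of $\mathfrak{f}_\omega$ cannot be improved, and Appendix \ref{appguided}
gives a brief derivation of the companion result of \cite{BBD} on guided waves. We
do not address the question, raised in \cite{BBD}, of coefficients of unbounded
variation.

\section{\textbf{SETUP AND MAIN RESULTS}}\label{secsetup}

We keep the notation of \cite{BBD}. The total variation $TV(f)$ is the supremum of
$\sum_j|f(y_{j+1})-f(y_j)|$ over finite increasing sequences in $(0,H)$. (If $c$ is
given only almost everywhere, take its right-continuous representative.) The
Lebesgue measure of a set $E$ is $|E|$.

Let $\set{\phi_k}_{k\geq1}$ be a real orthonormal basis of $L^2(\Omega')$ consisting
of Dirichlet eigenfunctions, $-\Delta_{x'}\phi_k=\mu_k^2\phi_k$ with $\mu_k>0$.
Separation of variables provides an orthonormal basis of eigenfunctions of $A$ of the
form
\begin{equation}\label{eqproduct}
v_\lambda(x',y)=\phi_k(x')\,u(y),
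\end{equation}
where $u=u_{\lambda,k}\in H^2(0,H)$ is real and
\begin{equation}\label{equ}
u''+qu=0,\quad q(y)=\frac{\lambda}{c(y)}-\mu_k^2,\quad u(0)=u(H)=0,\quad
\int_0^H\frac{u^2}{c}\,dy=1.
\end{equation}
In particular $u\in C^1[0,H]$ and $u'$ is absolutely continuous.

\begin{defn}\label{defAc}
The \textbf{non-guided} set $\mathscr{A}^c_\eps$ consists of the pairs
$(\mu_k,\lambda)$ for which \eqref{equ} has a solution and
$\lambda\geq(c_M+\eps)\mu_k^2$. The eigenfunction associated with such a pair is
\eqref{eqproduct}.
\end{defn}

\begin{defn}\label{defnonconc}
The functions $\phi_k$ \textbf{do not concentrate} in $\Omega'\setminus\omega'$ if no
subsequence of $\|\phi_k\|_{L^2(\omega')}$ tends to zero.
\end{defn}

This condition is necessary for a positive lower bound in \eqref{eqmain}, because
every $k$ occurs in $\mathscr{A}^c_\eps$ and the quotient is at most
$\|\phi_k\|_{L^2(\omega')}$.

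\begin{thm}[Non-concentration and minimal amplitude]\label{thmreduced}
Let $c\in\mathscr{K}_V$ and $(\mu_k,\lambda)\in\mathscr{A}^c_\eps$, and let $u$ solve
\eqref{equ}. Then for every measurable $E\subseteq(0,H)$,
\begin{equation}\label{eqmass}
\int_Eu^2\,dy\geq e^{-K}\Big(\frac{|E|}{2H}\Big)^3\int_0^Hu^2\,dy.
\end{equation}
Moreover,
\begin{equation}\label{eqminamp}
u(y)^2+u'(y)^2\geq\frac{c_m\,e^{-K}}{H(1+H^2)},\qquad y\in[0,H].
\end{equation}
\end{thm}

\begin{rem}
Only \eqref{eqmass} is needed for the THEOREM. Estimate \eqref{eqminamp} is the
\textbf{minimal amplitude hypothesis} of \cite{BBD}, uniformly in $\mathscr{K}_V$.
Since $\int_0^Hu^2dy\geq c_m$, estimate \eqref{eqmass} also gives
\[
\int_E\frac{u^2}{c}\,dy\geq\frac{c_m}{c_M}\,e^{-K}\Big(\frac{|E|}{2H}\Big)^3.
\]
Thus every assertion of the more detailed theorem in \cite[Subsection 4.5]{BBD} is
covered.
\end{rem}

\section{\textbf{NON-GUIDED WAVES (SEE THEOREM \ref{thmreduced})}}\label{secng}

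Fix $c$, $(\mu_k,\lambda)$ and $u$ as in Theorem \ref{thmreduced}. For
$s\in[c_m,c_M]$ we have $\lambda-\mu_k^2s\geq\eps\mu_k^2$, hence
\[
\Big|\frac{d}{ds}\log\Big(\frac\lambda s-\mu_k^2\Big)\Big|
=\frac1s+\frac{\mu_k^2}{\lambda-\mu_k^2s}\leq\frac1{c_m}+\frac1\eps .
\]
So $q$ lies between two positive constants, and
\begin{equation}\label{eqTVq}
TV(\log q)\leq K.
\end{equation}

By uniqueness for the initial value problem, the zeros of $u$ are simple. They are
therefore finite in number, say $0=z_0<z_1<\dots<z_n=H$. On $I_i=[z_{i-1},z_i]$ the
function $|u|$ is \textbf{concave}, since there $|u|''=-q|u|\leq0$. It increases from
$0$ to its maximum $\rho_i=|u(p_i)|$, at a point $p_i$ where $u'(p_i)=0$, and then
decreases to $0$. Let $\rho_{\min}$ and $\rho_{\max}$ be the least and the greatest
of the heights $\rho_1,\dots,\rho_n$.

\subsection{\textbf{TWO PROPERTIES OF THE ARCHES}}

\begin{claim}[The heights are comparable]\label{claimheights}
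$\rho_{\min}^2\geq e^{-K}\rho_{\max}^2$.
\end{claim}

\begin{proof}
Let $1\leq i<n$. Integrate $(u'^2)'=-q\,(u^2)'$ over $[p_i,z_i]$, where $u^2$
decreases, and over $[z_i,p_{i+1}]$, where it increases. This gives
\begin{equation}\label{eqkey}
\int_{p_i}^{z_i}q\,|(u^2)'|\,dy=u'(z_i)^2=\int_{z_i}^{p_{i+1}}q\,|(u^2)'|\,dy.
\end{equation}
Without the factor $q$, the two integrals would equal $\rho_i^2$ and $\rho_{i+1}^2$.
Hence both $u'(z_i)^2/\rho_i^2$ and $u'(z_i)^2/\rho_{i+1}^2$ lie between the infimum
and the supremum of $q$ on $[p_i,p_{i+1}]$, and so
\[
|\log\rho_{i+1}^2-\log\rho_i^2|\leq
\sup_{[p_i,p_{i+1}]}\log q-\inf_{[p_i,p_{i+1}]}\log q.
\]
The intervals $[p_i,p_{i+1}]$ have disjoint interiors, so the right-hand sides add up
to at most $TV(\log q)$. The claim follows from \eqref{eqTVq}.
\end{proof}

\begin{claim}[Small values are rare]\label{claimsmall}
For $0\leq t\leq1$,
\[
\big|\set{y\in[0,H]:\ |u(y)|<t\rho_{\min}}\big|\leq tH.
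\]
\end{claim}

\begin{proof}
By concavity, $|u|\geq t\rho_i$ at the points $(1-t)z_{i-1}+tp_i$ and
$(1-t)z_i+tp_i$, and on the interval between them. This interval has length
$(1-t)|I_i|$. So the set in question meets $I_i$ in measure at most $t|I_i|$. Now sum
over $i$.
\end{proof}

\subsection{\textbf{CONCLUSION OF THE PROOFS}}

\begin{proof}[\textbf{Proof of Theorem \ref{thmreduced}}]
Take $t=|E|/(2H)$. By Claim \ref{claimsmall}, $|u|\geq t\rho_{\min}$ on a subset of
$E$ of measure at least $|E|-tH=tH$. With Claim \ref{claimheights} we get
\[
\int_Eu^2\,dy\geq t^3H\rho_{\min}^2\geq t^3e^{-K}H\rho_{\max}^2
\geq t^3e^{-K}\int_0^Hu^2\,dy,
\]
which is \eqref{eqmass}.

A concave function lies below its tangents. Hence, for $y\in I_i$,
\[
\rho_i^2\leq\big(|u(y)|+H|u'(y)|\big)^2\leq(1+H^2)\big(u(y)^2+u'(y)^2\big).
\]
On the other hand $\rho_i^2\geq e^{-K}\rho_{\max}^2\geq e^{-K}c_m/H$, by Claim
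\ref{claimheights} and the normalization in \eqref{equ}. This proves
\eqref{eqminamp}.
\end{proof}

\begin{proof}[\textbf{Proof of the THEOREM}]
By \eqref{eqproduct},
\[
\frac{\|v_\lambda\|^2_{L^2(\omega)}}{\|v_\lambda\|^2_{L^2(\Omega)}}
=\|\phi_k\|^2_{L^2(\omega')}\,\frac{\int_a^bu^2\,dy}{\int_0^Hu^2\,dy}\leq 1,
\]
so \eqref{eqmain} follows from \eqref{eqmass} with $E=(a,b)$. If $\omega'=\Omega'$,
the norms $\|\phi_k\|_{L^2(\omega')}$ all equal $1$. Otherwise, no subsequence of them
tends to zero, by hypothesis, and none of them vanishes, since $\phi_k$ is real
analytic in the connected set $\Omega'$. In both cases $\mathfrak{f}_\omega>0$.
\end{proof}

\section{\textbf{A PIECEWISE CONSTANT COEFFICIENT--SHARPNESS}}\label{secpc}

The exponent $3$ in \eqref{eqmass} cannot be lowered, since every eigenfunction
satisfies $\int_0^bu^2dy\sim u'(0)^2b^3/3$ as $b\to0$. The exponential dependence on
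$V$ is also unavoidable, although we do not claim that the rate in \eqref{eqKV} is
the best one. The example is the quarter-wave stack, familiar from optics.

\begin{prop}
Fix $0<c_m<c_M$ and $\eps>0$. For every large integer $N$ there exist a coefficient
$c$ with values in $\set{c_m,c_M}$ and $TV(c)\leq4N(c_M-c_m)$, and a pair
$(\mu_1,\lambda)\in\mathscr{A}^c_\eps$, such that
\[
\int_0^{H/2}u^2\,dy\leq\Big(\frac{c_m}{c_M}\Big)^N\int_0^Hu^2\,dy.
\]
\end{prop}

\begin{proof}
For $\lambda>c_M\mu_1^2$ set
\[
q_-=\frac\lambda{c_M}-\mu_1^2,\qquad q_+=\frac\lambda{c_m}-\mu_1^2,\qquad
h_\pm=\frac{\pi}{2\sqrt{q_\pm}}.
\]
As $\lambda$ increases, $h_-+h_+$ decreases continuously from $\infty$ to $0$. Choose
$\lambda$ so that $h_-+h_+=H/(2N)$. For large $N$ we then have
$\lambda\geq(c_M+\eps)\mu_1^2$.

Divide $(0,H)$ into $2N$ equal cells. In each cell let $c=c_M$ on a first layer of
thickness $h_-$ and $c=c_m$ on the remaining layer of thickness $h_+$. A nontrivial
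solution of $u''+qu=0$ with $u(0)=0$ runs through a quarter of a period in each
layer. It therefore vanishes at the ends of all cells, and after normalization it
solves \eqref{equ}. Its arches are multiples of translates of the first one, and
\eqref{eqkey} reads $q_+\rho_i^2=q_-\rho_{i+1}^2$. Consequently
$u(y+H/2)^2=(q_+/q_-)^Nu(y)^2$ for $0<y<H/2$. It remains to note that
$q_+/q_-\geq c_M/c_m$.
\end{proof}

\appendix
\section{\textbf{GUIDED WAVES}}\label{appguided}

The exponential decay of guided waves \cite[Theorem 2.4]{BBD} is proved there by
means of a Green kernel. For completeness we deduce it from the standard energy
identity and maximum principle. No bound on $TV(c)$ is required.

\begin{prop}
Suppose that $c\geq c_1>0$ a.e.\ outside $(\alpha,\beta)\subseteq(0,H)$, and let $u$
solve \eqref{equ} with $\lambda<c_1\mu_k^2$. Put
$\xi=\sqrt{2(\mu_k^2-\lambda/c_1)}$ and $S=\sup_{(\alpha,\beta)}|1/c-1/c_1|$. If
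$(a,b)\subseteq(0,H)$ is at distance $D>0$ from $(\alpha,\beta)$, then for $0<t<1$,
\[
\int_a^bu^2dy\leq\frac{S\lambda}{2\xi^2}\,e^{-\sqrt2\,\xi D}\int_\alpha^\beta u^2dy
\leq\frac{S\lambda}{\xi^3}\,\frac{e^{-\xi(1-t)D}}{(1-t)D}\int_\alpha^\beta u^2dy.
\]
In particular, $\int_a^bu^2dy\to0$ if $\lambda\to\infty$ with
$\lambda\leq(c_1-\eps)\mu_k^2$.
\end{prop}

\begin{proof}
By symmetry assume that $a=\beta+D$, and let $\sigma=\xi/\sqrt2$. Multiplying
\eqref{equ} by $u$ and integrating gives
\[
\int_0^H(u'^2+\sigma^2u^2)\,dy=\lambda\int_0^H\Big(\frac1c-\frac1{c_1}\Big)u^2dy
\leq S\lambda\int_\alpha^\beta u^2dy.
\]
The left-hand side is at least $\sigma\int_0^H|(u^2)'|\,dy\geq2\sigma u(\beta)^2$.

On $[\beta,H]$ consider $w(y)=|u(y)|-|u(\beta)|e^{-\sigma(y-\beta)}$. It is
nonpositive at both ends. Wherever it is positive it is convex, since there
$u\neq0$ and $w''\geq\sigma^2w$. Hence $w\leq0$, and
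$\int_a^bu^2dy\leq u(\beta)^2e^{-2\sigma D}/(2\sigma)$. This proves the first
inequality.

The second holds because $se^{-(\sqrt2-1)s}\leq1/(e(\sqrt2-1))<1$ for $s=\xi D$, and
$e^{-s}/s$ is decreasing. Finally, if $\lambda\leq(c_1-\eps)\mu_k^2$ then
$\xi^2\geq2\eps\lambda/c_1^2$, which gives the last assertion.
\end{proof}

\end{document}
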